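\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\textbf{Local $\gamma$-vectors, contractions of flag spheres and a
lower bound theorem for flag triangulations of the simplex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\kk{{\mathbf k}}
\def\aA{{\mathcal A}}
\def\nN{{\mathcal N}}
\def\sS{{\mathcal S}}
\def\uU{{\mathcal U}}
\def\lk{{\rm lk}}
\def\st{{\rm st}}
\def\Tor{{\rm Tor}}
\def\sm{\smallsetminus}
\def\eps{\varepsilon}
\def\hM{\widehat{M}}
\def\hD{\widehat{D}}
\def\tH{\widetilde{H}}
\newcommand{\qed}{$\hfill \Box$}
\newenvironment{pf}[1][Proof]{\noindent\emph{#1.}\ }{\qed\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
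Athanasiadis conjectured that the local $h$-polynomial of every flag
triangulation of the simplex with $n$ vertices is $\gamma$-nonnegative.
This local strengthening of Gal's conjecture is known for $n \le 4$. Its
first nontrivial inequality, a sharp lower bound on the number of interior
edges, is proven here for all $n$. As a consequence, the conjecture holds
for $n \le 6$ and the local $h$-polynomial is real-rooted for $n \le 5$.
The proof rests on a new inequality for the number of edges lost when a
connected set of vertices of a flag sphere is contracted. That inequality
is derived from a rigidity theorem over a division ring of characteristic
two.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Let $\Gamma$ be a triangulation of the simplex $2^V$ on an $n$-element set
$V$. Stanley \cite{Sta92} attached to it the local $h$-polynomial
\begin{equation} \label{eq:localh}
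  \ell_V (\Gamma, x) \ = \ \sum_{F \subseteq V} (-1)^{n-|F|} \,
  h(\Gamma_F, x),
\end{equation}
where $\Gamma_F$ is the part of $\Gamma$ which triangulates the face $F$;
terminology is collected in Section~\ref{sec:sub}. These polynomials
measure, face by face, the change in the $h$-polynomial of a complex under
subdivision. Their coefficients are nonnegative and symmetric \cite{Sta92}
and unimodal \cite{LS25}. By symmetry, there are unique integers
$\xi_i(\Gamma)$ with
\[ \ell_V (\Gamma, x) \ = \ \sum_{i=0}^{\lfloor n/2 \rfloor}
   \xi_i(\Gamma) \, x^i (1+x)^{n-2i}. \]

Athanasiadis \cite[Conjecture~5.4]{Ath12} conjectured that all
$\xi_i(\Gamma)$ are nonnegative if $\Gamma$ is flag, and proved this for
$n \le 4$. The conjecture has also been verified for special families,
such as iterated edge subdivisions \cite{Ath12}, cluster and barycentric
subdivisions \cite{AS12, JMS19} and edgewise subdivisions of the
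barycentric subdivision of the simplex \cite{Ath14}; see
\cite[Section~3]{Ath18} for a survey. It implies Gal's conjecture
\cite{Ga05} on flag spheres, which Choi has recently proven.

\begin{theorem} \label{thm:choi} {\rm (\cite[Theorem~1.2]{Choi})}
The $\gamma$-vector of every flag homology sphere over $\FF_2$ is
nonnegative.
\end{theorem}

Theorem~\ref{thm:choi} shows that the sum of the numbers $\xi_i(\Gamma_F)$
over all $F \subseteq V$ is nonnegative. It determines the sign of the
single term $\xi_i(\Gamma)$ when $n = 2i$, since the other terms then
vanish. For $n \ge 2$ one has $\xi_0(\Gamma) = 0$, while $\xi_1(\Gamma)$
counts interior vertices. Thus the first coefficient in question is
$\xi_2(\Gamma)$, whose nonnegativity has, to our knowledge, been open for
every $n \ge 5$. Our first main result establishes it, in the generality
in which the conjecture was posed.

\begin{theorem} \label{thm:main}
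Let $\Gamma$ be a flag triangulation or, more generally, a flag
vertex-induced homology subdivision (over any field) of the simplex with
$n \ge 4$ vertices. Then $\xi_2(\Gamma) \ge 0$. Equivalently,
\begin{equation} \label{eq:main}
  f^\circ_1 \ \ge \ (2n-3) \, f^\circ_0 \, + \, f^\ast_0,
\end{equation}
where $f^\circ_0$ and $f^\circ_1$ count the interior vertices and edges of
$\Gamma$ and $f^\ast_0$ counts the vertices of $\Gamma$ in the relative
interiors of the facets of the simplex.
\end{theorem}

Equality in (\ref{eq:main}) occurs for all $n$ and $f^\circ_0$ (see
Section~\ref{sec:rem}). Without flagness, unimodality gives the same
inequality with $n$ in place of $2n-3$.

\begin{corollary} \label{cor:small}
Let $\Gamma$ be a flag triangulation of the simplex $2^V$ with $n \ge 1$
vertices. Then $\ell_V(\Gamma, x)$ is $\gamma$-nonnegative if $n \le 6$.
If $n \le 5$, then it is either zero or has only real roots.
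\end{corollary}

We do not prove the full conjecture: the sign of $\xi_i(\Gamma)$ for
$3 \le i < n/2$ is left open.

Theorem~\ref{thm:main} will be deduced from our second main result. For a
set $I$ of vertices of a simplicial complex, let $e(I)$ be the number of
edges with at least one endpoint in $I$ and let $N(I)$ be the set of
vertices outside $I$ which have a neighbor in $I$.

\begin{theorem} \label{thm:contract}
Let $\Delta$ be a flag homology sphere (over any field) of dimension
$d-1 \ge 2$ and let $I$ be a nonempty connected set of vertices. If some
vertex of $\Delta$ lies outside $I \cup N(I)$, then
\begin{equation} \label{eq:contract}
  e(I) - |N(I)| \ \ge \ (2d-3) \, (|I| - 1).
\end{equation}
\end{theorem}

The left-hand side is the number of edges lost when $I$ is contracted to a
point. Since $\gamma_2 = f_1 - (2d-3)f_0 + 2d(d-2)$, where $f_0$ and $f_1$
count vertices and edges, the theorem says that this contraction does not
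increase $\gamma_2$. The contracted graph need not be that of a flag
sphere, and $I$ may have arbitrary topology.

The proof follows the pattern of Kalai's proof of the lower bound theorem
\cite{Ka87}: edges are counted as the equations of a rigid framework. Our
equations resemble those of bipartite rigidity \cite{KNN16}, but have
coefficients in a module over a right-angled Coxeter group. These groups
were applied to face numbers by Davis and Okun \cite{DO01}. From Choi's
work we use a Tor vanishing theorem, and we adapt his diagonal argument in
characteristic two \cite[Proposition~4.4]{Choi}. The use of anisotropy to
control the kernel of a generic operator, which underlies
Proposition~\ref{prop:deform}, goes back to \cite{Ad18, PP20}.

\medskip
Section~\ref{sec:sub} contains background on flag spheres and
subdivisions. Section~\ref{sec:module} constructs the module and
establishes its properties. Theorem~\ref{thm:contract} is proven in
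Section~\ref{sec:contract}, and Theorem~\ref{thm:main} and
Corollary~\ref{cor:small} in Section~\ref{sec:proof}. Remarks and open
problems appear in Section~\ref{sec:rem}.

\section{Flag spheres and subdivisions}
\label{sec:sub}

This section fixes notation and records the standard facts which will be
used. Homology of simplicial complexes is taken over a fixed field $\kk$.

\subsection{Flag spheres}

A simplicial complex is \emph{flag} if every clique of its graph is a
face. We write $\Delta[A]$ for the subcomplex induced on a set $A$ of
vertices and call $A$ connected if $\Delta[A]$ is. The link of a face $F$
is denoted by $\lk(F)$ and the closed star of a vertex $v$ by $\st(v)$. A
complex $\Delta$ of dimension $d-1$ is a \emph{homology sphere} if
$\lk(F)$ has the homology of a $(d-1-|F|)$-sphere for every face $F$,
including $F = \varnothing$. Its $h$-polynomial and $\gamma$-vector are
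defined by
\[ h(\Delta, x) \ = \ \sum_{F \in \Delta} x^{|F|} (1-x)^{d-|F|} \ = \
   \sum_i \gamma_i(\Delta) \, x^i (1+x)^{d-2i}, \]
where the first equality applies to any complex of dimension $d-1$.

Let $\Delta$ be a flag homology sphere with vertex set $\Omega$. Its links
are induced subcomplexes and are again flag homology spheres; those of
dimension two triangulate the $2$-sphere. Alexander duality states that
$\tH_i(\Delta[A]) \cong \tH^{d-2-i}(\Delta[\Omega \sm A])$. Since
simplices and cones are acyclic, it implies the first two of the following
facts.
\begin{itemize}
\itemsep=0pt
\item[(F1)] If $d \ge 2$, then removing a clique does not disconnect
$\Delta$.
\item[(F2)] For every vertex $u$, the vertices outside $\st(u)$ form a
nonempty connected set.
\item[(F3)] A flag complex with $\tH_i \ne 0$ has at least $2i+2$
vertices.
\end{itemize}
For (F3), pass to a minimal induced subcomplex with $\tH_i \ne 0$. It is
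not a cone and its vertex links have $\tH_{i-1} \ne 0$, so induction
applies.

\subsection{Subdivisions}

A \emph{homology subdivision} of $2^V$ is a simplicial complex $\Gamma$
with a \emph{carrier} map $\sigma: \Gamma \to 2^V$ such that
$\Gamma_F := \sigma^{-1}(2^F)$ is a homology ball of dimension $|F|-1$
with interior $\sigma^{-1}(F)$, for every $F \subseteq V$
\cite[Section~2]{Ath12}. It is \emph{vertex-induced} if the carrier of
every face is the union of the carriers of its vertices. Triangulations
are vertex-induced homology subdivisions over every field. A face is
\emph{interior} if its carrier is $V$.

Expanding (\ref{eq:localh}) face by face gives
\[ \ell_V(\Gamma, x) \ = \ \sum_{G \in \Gamma} x^{|G|} \,
   (1-x)^{|\sigma(G)| - |G|} \, (-x)^{n - |\sigma(G)|}. \]
For $n \ge 4$, the coefficients of $1$, $x$ and $x^2$ are therefore $0$,
$f^\circ_0$ and $f^\circ_1 - (n-1) f^\circ_0 - f^\ast_0$. Hence
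\begin{equation} \label{eq:xi2}
  \xi_1(\Gamma) = f^\circ_0, \qquad
  \xi_2(\Gamma) = f^\circ_1 - (2n-3) f^\circ_0 - f^\ast_0.
\end{equation}

Now let $\Gamma$ be flag and vertex-induced. Introduce new vertices $u_i$
for $i \in V$ and let $\Delta(\Gamma)$ consist of the sets
$G \cup \{u_i : i \in E\}$ with $G \in \Gamma$ and
$E \subseteq V \sm \sigma(G)$. By \cite[Sections~4--5]{Ath12},
$\Delta(\Gamma)$ is a flag homology sphere of dimension $n-1$ and
\begin{equation} \label{eq:sum}
  \gamma_i(\Delta(\Gamma)) \ = \ \sum_{F \subseteq V} \xi_i(\Gamma_F).
\end{equation}

\section{A module over the right-angled Coxeter group}
\label{sec:module}

Throughout this section and the next, $\Delta$ is a flag homology sphere
of dimension $d-1 \ge 2$ with vertex set $\Omega$. By a \emph{link} we
mean the link of a face of $\Delta$, possibly the empty face. All linear
algebra takes place in characteristic two, whatever the field $\kk$ is.

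\subsection{Definition and first properties}

Let $W$ be the group generated by involutions $s_v$ for $v \in \Omega$,
where $s_v$ and $s_w$ commute if $\{v,w\}$ is an edge. Let $C$ be the
kernel of the abelianization map $W \to \ZZ_2^\Omega$. We recall the
following from \cite[Sections~2--4]{Choi}. The group $C$ embeds in a
right-angled Artin group. For every subgroup $B$ of such a group,
$\FF_2 B$ embeds in its Hughes-free division ring $D_B$, which is unique
up to isomorphism. Inclusions of subgroups induce inclusions of these
division rings, and inversion in $B$ extends to an anti-involution of
$D_B$.

\begin{theorem} \label{thm:tor} {\rm (\cite[Theorem~3.5]{Choi})}
If $B$ is a subgroup of a right-angled Artin group, then
$\Tor_j^{\FF_2 B}(D_B, D_B) = 0$ for all $j > 0$.
\end{theorem}

We set $D = D_C$ and $M = \FF_2 W \otimes_{\FF_2 C} D$. This is a left
$\FF_2 W$-module and a right $D$-vector space of dimension
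$m = 2^{|\Omega|}$. It is graded by $W/C = \ZZ_2^\Omega$, with graded
pieces $w \otimes D$. We define $D$-linear operators
\[ y_v = 1 + s_v, \qquad y_F = \prod_{v \in F} y_v
   \quad (F \in \Delta), \]
so that $y_v^2 = 0$. The subgroup generated by the $s_v$ with $v \in F$
permutes the graded pieces freely. Thus $M$ is free over its group
algebra, which gives
\begin{equation} \label{eq:rank}
  y_F M = \bigcap_{v \in F} \ker y_v, \qquad
  \dim_D \, y_F M = m / 2^{|F|}.
\end{equation}

\begin{lemma} \label{lem:detect}
Let $\Lambda$ be a link. An element $a \in M$ is zero in each of the
following cases.
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] $y_v a = y_w a = 0$ for two distinct nonadjacent vertices
$v, w$.
\item[{\rm (b)}] $y_F a = 0$ for all facets $F$ of $\Lambda$.
\item[{\rm (c)}] There is a nonempty set $J$ of vertices of $\Lambda$ such
that some vertex of $\Lambda$ lies outside $J \cup N(J)$, and $y_F a = 0$
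whenever $F \cap J = \varnothing$ and $F \cup \{v\}$ is a facet of
$\Lambda$ for some $v \in J$.
\end{itemize}
\end{lemma}

\begin{pf}
In (a), $a$ is fixed by $(s_v s_w)^2$, which is a nontrivial element of
$C$. It acts on each graded piece as multiplication by an element of $D$
other than $1$, so $a = 0$. Part (b) follows from (a) and (F2) by
induction on $\dim \Lambda$.

For (c) we also induct on $\dim \Lambda$. In dimension zero we may take
$F = \varnothing$. Otherwise, let $O$ be a connected component of the
complement of $J \cup N(J)$ in $\Lambda$. Its neighbors in $\Lambda$ lie
in $N(J)$ and separate $O$ from $J$. By (F1), two of them, say $v$ and
$w$, are nonadjacent. The link of $v$ in $\Lambda$ meets both $J$ and $O$,
so induction gives $y_v a = 0$. Likewise $y_w a = 0$, and (a) applies.
\end{pf}

\subsection{Cocycles and their squares}

For an induced subcomplex $\Lambda$, let $S_\Lambda$ be its face ring over
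$\FF_2$, with variables $X_v$. The operator
$\omega = \sum_v X_v \otimes y_v$ makes $S_\Lambda \otimes M$ a cochain
complex. An element $u = \sum_v X_v u_v$ of degree one is a cocycle if and
only if $y_v u_v = 0$ for all vertices and $y_v u_w = y_w u_v$ for all
edges. It is a coboundary if and only if there is $b \in M$ with
$u_v = y_v b$ for all $v$.

Let $Q = M \otimes_{\FF_2} M$. On $S_\Lambda \otimes Q$, let $\omega_1$
and $\omega_2$ denote the actions of $\omega$ through the two factors and
set $\delta = \omega_1 + \omega_2$. For $u, u' \in S_\Lambda \otimes M$ we
form $u \otimes u' \in S_\Lambda \otimes Q$ by multiplying in $S_\Lambda$.

\begin{lemma} \label{lem:acyclic}
If $\Lambda$ is a two-dimensional link, then the complex
$(S_\Lambda \otimes Q, \delta)$ is exact in degrees $0$, $1$ and $2$.
\end{lemma}

\begin{pf}
Let $W_\Lambda$ be generated by the $s_v$ with $v \in \Lambda$. Set
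$B = W_\Lambda \cap C$ and $R = \FF_2 W_\Lambda$. The defining relations
of $R$ say that the $y_v$ have square zero and commute along edges. Hence
$R$ is a Hopf algebra in which the $y_v$ are primitive; its antipode is
induced by inversion in $W_\Lambda$. We make $Q$ an $R$-module by means of
this coproduct. Our complex is then the cellular cochain complex, with
coefficients in $Q$, of the classifying space
$\bigcup_{F \in \Lambda} (\RR P^\infty)^F$ of $W_\Lambda$. So it computes
$H^\ast(W_\Lambda; Q)$.

Finite subgroups of $W_\Lambda$ are conjugate into those generated by
faces. The group algebras of the latter are Hopf subalgebras over which
$M$, and hence $Q$, is free. Thus the Farrell cohomology of $W_\Lambda$
with coefficients in $Q$ vanishes. Since $W_\Lambda$ acts properly and
cocompactly on a contractible $3$-manifold \cite{Da08}, duality
\cite[Chapter~X]{Br82} gives
\[ H^i(W_\Lambda; Q) \ \cong \ \Tor^R_{3-i}(\FF_2, Q) \ \cong \
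   \Tor^R_{3-i}(M^{\rm op}, M). \]
Here $M^{\rm op}$ is $M$ made into a right module by the antipode, and the
second isomorphism holds over any cocommutative Hopf algebra.

Each graded piece $w \otimes D$ is a vector space over
$D_{w^{-1}Bw} \cong D_B$ and therefore, as a $B$-module, a direct sum of
copies of $D_B$. Since $W_\Lambda/B$ permutes the pieces freely, $M$ is
induced from such a $B$-module. By Shapiro's lemma and the anti-involution
of $D_B$, the last group above is a direct sum of copies of
$\Tor_{3-i}^{\FF_2 B}(D_B, D_B)$. It vanishes for $i \le 2$ by
Theorem~\ref{thm:tor}.
\end{pf}

\begin{proposition} \label{prop:square}
Let $v$ be a vertex of a two-dimensional link $\Lambda$ and let $u$ be a
cocycle of degree one on the star of $v$ in $\Lambda$. If
$X_v (u \otimes u)$ is a coboundary in $S_\Lambda \otimes Q$, then $u$ is
a coboundary on that star.
\end{proposition}

\begin{pf}
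Let $\tau$ interchange the factors of $Q$ and set $\nu = 1 + \tau$, which
commutes with $\delta$. The rule $a \otimes a \mapsto a$ defines an
$\FF_2$-linear map $\pi: \ker \nu \to M$ with kernel $\nu Q$. We extend it
$S_\Lambda$-linearly. For $s \in S_\Lambda \otimes Q$ with $\nu s = 0$,
\begin{equation} \label{eq:sym}
  \delta s = \nu \omega_1 s, \qquad
  \delta \omega_1 s = \omega_1 \omega_2 s, \qquad
  \pi(\omega_1 \omega_2 s) = \sum_x X_x^2 \, y_x \pi(s).
\end{equation}
The last identity holds because
$(y_x \otimes y_z + y_z \otimes y_x)s = \nu((y_x \otimes y_z)s)$.

Write $X_v(u \otimes u) = \delta w_2$, with $w_2$ of degree two. The
left-hand side is killed by $\nu$. So Lemma~\ref{lem:acyclic} successively
provides $w_1$ and $w_0$, of degrees one and zero, with
\[ \nu w_2 = \delta w_1, \qquad \nu w_1 = \delta w_0, \qquad
   \nu w_0 = 0. \]
By (\ref{eq:sym}), $s = w_1 + \omega_1 w_0$ is killed by $\nu$ and
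$\nu w_2 = \nu \omega_1 s + \omega_1 \omega_2 w_0$. Applying $\pi$ shows
that $y_x \pi(w_0) = 0$ for all $x \in \Lambda$. Hence $\pi(w_0) = 0$ by
Lemma~\ref{lem:detect}(a), and $w_0 = \nu q$ for some $q \in Q$. Replacing
$w_1$ by $w_1 + \delta q$, we may assume that $\nu w_1 = 0$.

Now $s' = w_2 + \omega_1 w_1$ is killed by $\nu$, and
$X_v(u \otimes u) = \nu \omega_1 s' + \omega_1 \omega_2 w_1$. Writing
$\pi(w_1) = \sum_z X_z b_z$ and applying $\pi$, we get
\[ X_v \sum_x X_x^2 u_x \ = \ \sum_{x, z} X_z X_x^2 \, y_x b_z. \]
The coefficients of $X_v X_x^2$ show that $u_x = y_x b_v$ for all $x$ in
the star of $v$.
\end{pf}

\begin{corollary} \label{cor:glue}
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] On a link of dimension at least two, every cocycle of
degree one is a coboundary.
\item[{\rm (b)}] Let $H \in \Delta$. Let $\uU$ be a collection of faces of
$\lk(H)$ which is closed under passing to larger faces and contains all
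$F \in \lk(H)$ with $|F| + |H| \ge d-2$. Suppose that elements
$B_F \in y_F M$ are given for $F \in \uU$, with
$B_{F \cup \{x\}} = y_x B_F$ whenever $x \notin F$ and both sides are
defined. Then there is $b \in M$ with $B_F = y_F b$ for all $F \in \uU$.
\end{itemize}
\end{corollary}

\begin{pf}
Let $u$ be a cocycle on $\Lambda$. For each vertex $v$ there is
$b_v \in M$ with $u = \omega b_v$ on the link of $v$ in $\Lambda$. Indeed,
in dimension two $u \otimes u$ is a coboundary by Lemma~\ref{lem:acyclic},
so Proposition~\ref{prop:square} applies; in higher dimensions we use
induction. The link of an edge $\{v,w\}$ in $\Lambda$ contains two
nonadjacent vertices, so $b_v = b_w$ by Lemma~\ref{lem:detect}(a). Since
$\Lambda$ is connected, (a) follows.

For (b), let $F$ be a maximal face of $\lk(H)$ outside $\uU$. Then
$\sum_x X_x B_{F \cup \{x\}}$ is a cocycle on $\lk(F \cup H)$, which has
dimension at least two. Write it as $\omega B_F$. For $v \in F$, the
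element $y_v B_F$ is killed by $y_x$ for all $x \in \lk(F \cup H)$, so it
is zero. Thus $B_F \in y_F M$ by (\ref{eq:rank}), and we may add $F$ to
$\uU$. Continuing in this way, we reach $b = B_\varnothing$.
\end{pf}

\subsection{A deformation}
\label{subsec:deform}

Let $\hM = M(\!(\eps)\!)$. This is a vector space of dimension $m$ over
the division ring $\hD = D(\!(\eps)\!)$, whose center contains the
infinite field $K = \FF_2(\!(\eps)\!)$. Lemma~\ref{lem:detect} and
Corollary~\ref{cor:glue} hold for $\hM$, coefficient by coefficient.

We will use the following elementary fact. Let $E$ be a finite-dimensional
vector space over a division ring and let $\sS$ be a subspace of
$E(\!(\eps)\!)$. The constant terms of the power series in $\sS$ form a
subspace of $E$, the \emph{reduction} of $\sS$, which has the same
dimension as $\sS$.

Fix $I \subseteq \Omega$. Choose distinct positive integers $k_v$ for
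$v \in I$, all smaller than $2k$, where $k = \min k_v$. Set
$\lambda_v = \eps^{k_v}$. Let $p_v$ be the projection of $M$ onto the sum
of the graded pieces whose degree has $v$-coordinate zero. It commutes
with every $s_w$ for $w \ne v$, and $s_v p_v = (1+p_v)s_v$. Define
\[ g = \prod_{v \in I} (1 + \lambda_v p_v), \qquad
   y'_v = \begin{cases}
     (1+\lambda_v) \, g y_v g^{-1}, & \text{if } v \in I, \\
     y_v = g y_v g^{-1}, & \text{otherwise,}
   \end{cases} \]
and define $y'_F$ and $\omega'$ accordingly. Since $y'_v$ is a conjugate
of $y_v$ by $g$, up to a central unit, Lemma~\ref{lem:detect} and
Corollary~\ref{cor:glue} also hold for the $y'_v$. A direct computation
gives
\begin{equation} \label{eq:yprime}
  y'_v - y_v \ = \ \lambda_v + \lambda_v^2 \, p_v s_v \qquad (v \in I).
\end{equation}
This operator is invertible, because $(p_v s_v)^2 = 0$.

Let $\Lambda$ be a two-dimensional link and let $J$ be the set of its
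vertices in $I$. A \emph{family} $u = (u^v)_{v \in J}$ consists of a
cochain $u^v$ of degree one on the star of each $v \in J$ in $\Lambda$,
such that for adjacent $v, w \in J$ the cochains $u^v$ and $u^w$ agree on
the intersection of the two stars.

\begin{proposition} \label{prop:deform}
Let $u$ be a family of $\omega$-cocycles and $u'$ a family of
$\omega'$-cocycles, with coefficients in $\hM$. Suppose that
$u^v_x = u'^{\,v}_x$ whenever $x \notin J$. Then every $u^v$ is an
$\omega$-coboundary and every $u'^{\,v}$ is an $\omega'$-coboundary.
\end{proposition}

\begin{pf}
We may assume that $J \ne \varnothing$. Let $\sS$ be the $\hD$-space of
all such pairs $(u, u')$. Let $\nN$ be the $D$-space of pairs $(b, c)$,
where $b: J \to M$ is constant on the components of $J$ and $c \in M$ is
killed by $y_x$ for all vertices $x \notin J$ of $\Lambda$. The formulas
\[ u^v = \omega(b_v - c), \qquad u'^{\,v} = \omega' b_v \]
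define a map $\nN(\!(\eps)\!) \to \sS$, which is injective by
Lemma~\ref{lem:detect}(a). We must show that it is surjective. For this it
suffices to show that every element of the reduction of $\sS$ has the form
$(\omega(b_v - c), \omega b_v)_{v \in J}$ with $(b,c) \in \nN$.

So let $(u, u') \in \sS$ consist of power series, and let $z$ be the
constant term of $u'$. It is a family of $\omega$-cocycles. The cochain
$\rho = \sum_{v \in J} X_v (u'^{\,v}_v - u^v_v)$ on $\Lambda$ restricts to
$u'^{\,v} - u^v$ on the star of each $v \in J$. Restricting to these stars
shows that
\begin{equation} \label{eq:rho}
  \omega \rho \ = \ \sum_{v \in J} X_v \, (y'_v - y_v) \, u'^{\,v}.
\end{equation}
The product $\rho \otimes z$ is well defined if we use $z^v$ on monomials
divisible by $X_v$, and $\delta(\rho \otimes z) = (\omega\rho) \otimes z$.
Hence, by (\ref{eq:yprime}) and (\ref{eq:rho}),
\begin{equation} \label{eq:green}
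  \sum_{v \in J} \lambda_v \, X_v \, (u'^{\,v} \otimes z^v)
  \quad \text{is a $\delta$-coboundary modulo } \eps^{2k}.
\end{equation}
If $z^v = \omega b$ is a coboundary, then
\[ X_v (u'^{\,v} \otimes z^v) \ = \
   \delta \big( X_v (u'^{\,v} \otimes b) \big) +
   X_v \big( (\omega - \omega') u'^{\,v} \otimes b \big). \]
The last term is divisible by $\eps^k$, so the summand for $v$ may be
omitted from (\ref{eq:green}). Suppose that some $z^v$ is not a
coboundary, and choose such a $v$ with $k_v$ minimal. The coefficient of
$\eps^{k_v}$ in what remains of (\ref{eq:green}) is
$X_v(z^v \otimes z^v)$. This contradicts Proposition~\ref{prop:square}.

Thus $z^v = \omega b_v$ for all $v \in J$, and $b_v = b_w$ for adjacent
$v, w$ by Lemma~\ref{lem:detect}(a). By (\ref{eq:rho}), the constant term
of $\rho$ is a cocycle on $\Lambda$. By Corollary~\ref{cor:glue}(a) it
equals $\omega c$ for some $c \in M$, and $y_x c = 0$ for $x \notin J$
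because $\rho$ is supported on $J$. The constant term of $u^v$ is then
$\omega(b_v - c)$, as required.
\end{pf}

\section{Proof of Theorem~\ref{thm:contract}}
\label{sec:contract}

This section assigns $2d-3$ unknowns to each vertex of $I$ and imposes
linear equations on their differences. We show that the only solutions are
the constant ones, and then count equations. We assume that $|I| \ge 2$,
the other case being trivial. We write $N = N(I)$ and keep the notation of
Section~\ref{subsec:deform}.

\subsection{The equations}

Let $\theta: \Omega \to K$ be the indicator function of $I$. Choose
generic functions $a_1, \dots, a_{d-1}, b_1, \dots, b_{d-2}: \Omega \to K$
and set
\[ \Theta_1 = \langle a_1, \dots, a_{d-1}, \theta \rangle, \qquad
   \Theta_2 = \langle b_1, \dots, b_{d-3}, \theta \rangle. \]
By genericity we may assume the following for every face $F$.
\begin{itemize}
\itemsep=0pt
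\item[(G1)] If $F$ meets $I$, then restriction $\Theta_1 \to K^F$ is
bijective when $|F| = d$, and $\Theta_2 \to K^F$ is bijective when
$|F| = d-2$.
\item[(G2)] If $|F| = d-3$, then $b_1, \dots, b_{d-3}$ restrict to a basis
of $K^F$. If $|F| = d-2$, then so do $b_1, \dots, b_{d-2}$, and so do
$a_2, \dots, a_{d-1}$.
\end{itemize}
For a tuple
$\mu = (\alpha_1, \dots, \alpha_{d-1}, \beta_1, \dots, \beta_{d-3}, t)$ of
$2d-3$ module elements, we write $\alpha(x) = \sum_i a_i(x) \alpha_i$ and
$\beta(x) = \sum_{i \le d-3} b_i(x) \beta_i$, and we view $\mu$ as the
function of two vertices
\begin{equation} \label{eq:mu}
  \mu(x, z) \ = \ \alpha(x) \theta(z) + \theta(x) \beta(z) +
  \theta(x) \theta(z) \, t.
\end{equation}
For $v \in I$, the functions $\mu(v, \cdot)$ and $\mu(\cdot, v)$ determine
$\beta$, $\alpha$ and then $t$.

Let $\eta$ be a new central variable. Our unknowns are tuples
$\mu_v \in \hM(\!(\eta)\!)^{2d-3}$ for $v \in I$. In the following
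equations, $\mu = (\alpha, \beta, t)$ stands for $\mu_v - \mu_{v'}$.
\begin{itemize}
\item[(E1)] For every edge $e = \{v, v'\} \subseteq I$,
\[ y_e \, \mu(v,v') = y_e \, \mu(v',v) = y'_e \, \mu(v,v') =
   y'_e \, \mu(v',v) = 0. \]
\item[(E2)] For every $w \in N$ and all neighbors $v, v' \in I$ of $w$,
\[ y_w \, \alpha(w) = 0, \qquad
   y_w \big( \beta(w) + \eta \, b_{d-2}(w) \, (t + g^2 \alpha_1) \big)
   = 0. \]
\end{itemize}
These equations are linear over $\hD(\!(\eta)\!)$. By (\ref{eq:rank}),
each edge in (E1) imposes at most $4 \cdot m/4 = m$ conditions. A vertex
$w \in N$ with $j$ neighbors in $I$ imposes at most
$(j-1) \cdot 2 \cdot m/2 = (j-1)m$ conditions. The solution space
therefore has dimension at least
\[ m \, \big( (2d-3) |I| - e(I) + |N| \big). \]
We will show that, in every element of its reduction with respect to
$\eta$, all $\mu_v$ are equal. The dimension is then at most $(2d-3)m$,
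and (\ref{eq:contract}) follows.

\subsection{Local rigidity}

\begin{lemma} \label{lem:outer}
Let $(\mu_v)$ satisfy {\rm (E1)} and {\rm (E2)}. Let
$e = \{v, v'\} \subseteq I$ be an edge and let $F$ be a facet of $\lk(e)$
disjoint from $I$. Then $y_F (\mu_v - \mu_{v'}) = 0$.
\end{lemma}

\begin{pf}
Write $y_F(\mu_v - \mu_{v'}) = (\alpha, \beta, t)$. We have $|F| = d-2$,
and $g$ commutes with $y_F$. By (E2) for the vertices of $F$ and by (G2),
\[ \beta = 0, \qquad t = g^2 \alpha_1, \qquad
   \alpha(x) = f(x) \, \alpha_1, \]
where $f$ is the unique function in
$a_1 + \langle a_2, \dots, a_{d-1} \rangle$ which vanishes on $F$. We have
$f(v) \ne f(v')$, since otherwise $f$ would agree with a multiple of
$\theta$ on the facet $F \cup e$, contrary to (G1). Thus (E1) shows that
$y_e$ and $y'_e$ kill both $\alpha_1$ and $t$. Equivalently,
\[ y_e \, g^i \alpha_1 = 0 \qquad \text{for } i = -1, 0, 1, 2. \]
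The factors of $g$ indexed by vertices outside $e$ commute with $y_e$, so
we may replace $g$ here by $(1+\lambda_v p_v)(1+\lambda_{v'} p_{v'})$.
This operator acts by four distinct nonzero scalars on the four joint
eigenspaces of $p_v$ and $p_{v'}$. By Vandermonde's determinant, $y_e$
kills the component of $\alpha_1$ in each of them. But $y_e$ is injective
on each joint eigenspace, since $s_v$, $s_{v'}$ and $s_v s_{v'}$ map it to
the other three. Hence $\alpha_1 = 0$.
\end{pf}

From now on, $(\mu_v)_{v \in I}$ denotes an element of the reduction of
the solution space. Thus $\mu_v \in \hM^{2d-3}$, and the $\mu_v$ satisfy
(E1), (E2) with $\eta = 0$, and the conclusion of Lemma~\ref{lem:outer}.

\begin{lemma} \label{lem:inner}
For every edge $e = \{v, v'\} \subseteq I$ we have
$y_e (\mu_v - \mu_{v'}) = y'_e (\mu_v - \mu_{v'}) = 0$.
\end{lemma}

\begin{pf}
We treat $y_e$; the same argument applies to $y'_e$. For $x \in I \cup N$
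we define a row $r_x \in \Theta_2 \otimes \hM$ and a column
$c_x \in \Theta_1 \otimes \hM$ by
\[ r_x = \mu_{\bar x}(x, \cdot), \qquad c_x = \mu_{\bar x}(\cdot, x). \]
Here $\bar x = x$ for $x \in I$, and $\bar x$ is a fixed neighbor of $x$
in $I$ otherwise. By (\ref{eq:mu}), $r_x$ and $c_x$ lie in
$\theta \otimes \hM$ for $x \in N$. For every face $F$ which meets $I$,
\begin{equation} \label{eq:rc}
  y_F \, r_x(z) \ = \ y_F \, c_z(x) \qquad \text{for all } x, z \in F.
\end{equation}
This follows from (E1) if $x, z \in I$ and from (E2) if exactly one of
them lies in $I$. If neither does, both sides vanish.

Let $F$ be a face which meets $I$, with $|F| \ge d-2$. We claim that there
is a unique $A_F \in \Theta_1 \otimes \Theta_2 \otimes y_F \hM$ such that
\begin{equation} \label{eq:AF}
  A_F(x, \cdot) = y_F r_x \quad \text{and} \quad
  A_F(\cdot, x) = y_F c_x \qquad \text{for all } x \in F.
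\end{equation}
Choose $F_0 \subseteq F$ of size $d-2$ which meets $I$. By (G1), there is
a unique $A_F$ with $A_F(\cdot, z) = y_F c_z$ for $z \in F_0$. Let
$G \supseteq F$ be a facet, set $A = y_{G \sm F} A_F$ and let $x \in G$.
By (\ref{eq:rc}), $A(x, \cdot)$ and $y_G r_x$ agree on $F_0$, so they are
equal. By (\ref{eq:rc}) again, $A(\cdot, x)$ and $y_G c_x$ then agree on
$G$, so they are equal too. Since this holds for every $G$,
Lemma~\ref{lem:detect}(b) for $\lk(F)$ gives (\ref{eq:AF}). By uniqueness,
$A_{F \cup \{x\}} = y_x A_F$.

Let $R_F$ be the part of $A_F$ which involves only the basis tensors
$a_i \otimes b_j$; the remainder has the form (\ref{eq:mu}). For
$w \in F \sm I$ we have $A_F(\cdot, w) \in \theta \otimes \hM$, so that
$R_F(\cdot, w) = 0$. By (G2), $R_F = 0$ whenever $|F \sm I| \ge d-3$.
Hence we may set $R_F = 0$ for all faces $F$ disjoint from $I$ with
$|F| \ge d-2$ and still have $R_{F \cup \{x\}} = y_x R_F$.
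Corollary~\ref{cor:glue}(b), with $H = \varnothing$, now gives $R$ with
$R_F = y_F R$ for all $|F| \ge d-2$. Since some vertex lies outside
$I \cup N$, Lemma~\ref{lem:detect}(c) shows that $R = 0$.

Thus every $A_F$ has the form (\ref{eq:mu}). For $v \in F \cap I$, it has
the same row and column at $v$ as $y_F \mu_v$, so $A_F = y_F \mu_v$. In
particular, $y_F(\mu_v - \mu_{v'}) = 0$ for all facets $F \supseteq e$.
Lemma~\ref{lem:detect}(b) for $\lk(e)$ completes the proof.
\end{pf}

\subsection{Global rigidity}

\begin{pf}[Proof of Theorem~\ref{thm:contract}]
It remains to show that the $\mu_v$ are all equal. The conclusions of
Lemmas~\ref{lem:outer} and \ref{lem:inner} hold coordinate by coordinate.
We fix one of the $2d-3$ coordinates and regard $\mu_v$ as an element of
$\hM$. For $v \in I$ and $F \in \lk(v)$, set
\[ B^v_F \ = \ \begin{cases}
     y_F \mu_x, & \text{if } x \in F \cap I, \\
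     y_F \mu_v, & \text{if } F \cap I = \varnothing \text{ and }
                  |F| \ge d-2.
   \end{cases} \]
By the two lemmas, these elements are well defined and satisfy
$B^v_{F \cup \{x\}} = y_x B^v_F$.

Next, let $G$ be a face of size $d-3$ disjoint from $I$, so that
$\Lambda = \lk(G)$ has dimension two. For each $v \in I$ in $\Lambda$ and
each $x$ in the star of $v$ in $\Lambda$, set
\[ u^v_x = y_G y_x \mu_x, \quad u'^{\,v}_x = y_G y'_x \mu_x \quad
   (x \in I), \qquad
   u^v_x = u'^{\,v}_x = y_G y_x \mu_v \quad (x \notin I). \]
By the two lemmas, $u$ and $u'$ are families of $\omega$-cocycles and
$\omega'$-cocycles, respectively. Proposition~\ref{prop:deform} provides
an element $B^v_G$ with $u^v = \omega B^v_G$. Thus
$B^v_{G \cup \{x\}} = y_x B^v_G$ for all $x \in \lk(G \cup \{v\})$. We
also have $B^v_G \in y_G \hM$, exactly as in the proof of
Corollary~\ref{cor:glue}(b).

That corollary now applies with $H = \{v\}$. It gives $q_v \in \hM$ with
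$B^v_F = y_F q_v$ whenever the left-hand side has been defined. If
$e = \{v, v'\} \subseteq I$ is an edge, then $B^v_F = B^{v'}_F$ for all
facets $F$ of $\lk(e)$, by definition or by Lemma~\ref{lem:outer}. Hence
$q_v = q_{v'}$ by Lemma~\ref{lem:detect}(b). As $I$ is connected, all
$q_v$ equal a single element $q$. Since every vertex of $I$ has a neighbor
in $I$, we obtain
\[ y_x q = y_x \mu_x \ \ \text{for } x \in I, \qquad
   y_F q = y_F \mu_v \ \ \text{for $v \in I$ and facets $F$ of $\lk(v)$
   disjoint from } I. \]
The same argument with $y'$ in place of $y$ gives an element $q'$ with the
corresponding properties. We have $y'_F = y_F$ for $F$ disjoint from $I$,
so $q = q'$ by Lemma~\ref{lem:detect}(c). Therefore $\mu_x - q$ is killed
by both $y_x$ and $y'_x$. Their difference (\ref{eq:yprime}) is
invertible, so $\mu_x = q$ for all $x \in I$.
\end{pf}

\section{Proof of Theorem~\ref{thm:main}}
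\label{sec:proof}

This section applies Theorem~\ref{thm:contract} to the sphere
$\Delta = \Delta(\Gamma)$. The additional work concerns the interior edges
of $\Gamma$ which have no interior endpoint. We call these edges
\emph{chords}.

For $i \in V$, let $T_i$ be the set of vertices of $\Gamma$ whose carrier
contains $i$. These are the vertices of $\Delta$ outside $\st(u_i)$. By
(F2), the set $T_i$ is connected; so is $T_i \cap \lk(F)$, which is also
nonempty, for every $F \in \lk(u_i)$. A vertex with carrier $V \sm \{i\}$
will be said to have \emph{type} $i$. There are $f^\ast_0$ vertices which
have a type. If $w$ has type $i$, then each neighbor of $w$ in $T_i$ is
either interior or joined to $w$ by a chord.

Consider the graph formed by the non-interior vertices of $\Gamma$ and the
chords. A component of this graph is a \emph{critical tree} if it is a
tree, possibly with one vertex, in which every vertex has a type. Its
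vertices are then called \emph{critical}. Any other component has at least
as many edges as it has vertices with a type. So if there are $\kappa$
critical trees, there are at least $f^\ast_0 - \kappa$ chords.

By a \emph{block} we mean a connected component $I$ of the set of interior
vertices. No $u_i$ lies in $I \cup N(I)$, so Theorem~\ref{thm:contract}
applies to every block. Together with (\ref{eq:xi2}), it gives
\begin{equation} \label{eq:reduce}
  \xi_2(\Gamma) \ \ge \ \sum_I c(I) \, - \, \kappa, \qquad
  \text{where } c(I) = |N(I)| - (2n-3)
\end{equation}
and the sum is over all blocks. Let $t(I)$ be the number of critical trees
which meet $N(I)$.

\begin{lemma} \label{lem:separate}
Let $I$ be a block. Then $c(I) \ge 1$. If $Z \subseteq N(I)$ is nonempty
and disconnected, then $\tH_{n-3}(\Delta[N(I) \sm Z]) \ne 0$ and
$c(I) \ge |Z| - 1$.
\end{lemma}

\begin{pf}
Removing $N(I)$ disconnects $\Delta$. Hence
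$\tH_{n-2}(\Delta[N(I)]) \ne 0$ by Alexander duality, and
$|N(I)| \ge 2n-2$ by (F3).

Let $Y$ be obtained from $\Delta$ by removing the vertices of
$N(I) \sm Z$. It is the union of $\Delta[I \cup Z]$ and the subcomplex of
$Y$ induced on the vertices outside $I$. The two intersect in $\Delta[Z]$.
The set $Z$ lies in a single component of each, because $I$ is connected,
every vertex of $Z$ is adjacent to some $u_i$, and the $u_i$ form a
clique. The Mayer--Vietoris sequence gives $\tH_1(Y) \ne 0$. By Alexander
duality $\tH_{n-3}(\Delta[N(I) \sm Z]) \ne 0$, and (F3) gives
$|N(I) \sm Z| \ge 2n-4$.
\end{pf}

\begin{lemma} \label{lem:tight}
Every block $I$ satisfies $c(I) \ge t(I) - 1$. If equality holds, then the
critical vertices in $N(I)$ have exactly two types $i$ and $j$, and every
vertex of $N(I)$ in $T_i \cup T_j$ is critical.
\end{lemma}

\begin{pf}
If $t(I) \le 1$, then $c(I) \ge t(I)$ by Lemma~\ref{lem:separate}. Suppose
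that $t(I) \ge 2$. Let $Z \subseteq N(I)$ consist of one vertex from each
critical tree which meets $N(I)$.

Suppose first that all critical vertices in $N(I)$ have the same type $i$.
The connected set $T_i$ contains $I$, as well as the vertex with carrier
$\{i\}$, so there is $x \in N(I) \cap T_i$. This vertex is not critical.
It is therefore not adjacent to $Z$, since such an edge would be a chord.
Applying Lemma~\ref{lem:separate} to $Z \cup \{x\}$ gives $c(I) \ge t(I)$.

Otherwise, since $t(I) \ge 2$, we may choose $Z$ so that at least two
types occur in it. Adjacent vertices of different types are joined by a
chord, so each component of $\Delta[Z]$ has a single type. Thus $Z$ is
disconnected and $c(I) \ge t(I) - 1$.

Assume that equality holds and let $x \in N(I) \sm Z$. By
Lemma~\ref{lem:separate}, $Z \cup \{x\}$ is connected, so $x$ has a
neighbor in $Z$ of every type which occurs in $Z$. If $i$ is such a type
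and $x \in T_i$, then this edge is a chord and $x$ is critical. If $x$ is
critical, then it is joined by chords to at most one vertex of $Z$. So in
that case exactly two types occur in $Z$, and the type of $x$ is one of
them.

It remains to exclude that three types $i, j, l$ occur in $Z$. Then no
vertex of $N(I) \sm Z$ would be critical, so $\Delta[N(I) \sm Z]$ would be
contained in $\Gamma_{V \sm \{i,j,l\}}$. This complex has dimension $n-4$,
contrary to Lemma~\ref{lem:separate}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Form a bipartite graph on the blocks and the critical trees, joining a
block $I$ to the trees which meet $N(I)$. Let $\aA$ be a component of this
graph. Since $\aA$ is connected, it contains at most
$1 + \sum_{I \in \aA} (t(I) - 1)$ trees. By (\ref{eq:reduce}) and
Lemma~\ref{lem:tight}, it suffices to show that every $\aA$ contains a
block with $c(I) \ge t(I)$.

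Suppose not. Then every block in $\aA$ satisfies $c(I) = t(I) - 1$, and in
particular $\aA$ contains a tree. Label each block in $\aA$ by the pair
$\{i, j\}$ of Lemma~\ref{lem:tight}. Label each chord of a tree in $\aA$
by the types of its endpoints. Let $A$ be the set of all vertices of the
blocks and trees in $\aA$.

We first show that all labels are equal. Let $w \in A$ have type $i$. Each
vertex $x$ of the nonempty connected set $T_i \cap \lk(w)$ determines a
label containing $i$: that of its block if $x$ is interior, and that of
the chord $\{w, x\}$ otherwise. Adjacent vertices $x, x'$ of this set
determine the same label:
\begin{itemize}
\itemsep=0pt
\item[$\bullet$] If both are interior, they lie in the same block.
\item[$\bullet$] If $x$ lies in a block $I$ and $x'$ is not interior, then
$w$ and $x'$ are critical vertices of different types in $N(I)$. These two
types form the label of $I$.
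\item[$\bullet$] If neither is interior, they have the same type, since
otherwise $w, x, x'$ would span a triangle of chords in a tree.
\end{itemize}
Thus all chords containing $w$ and all blocks adjacent to $w$ have the
same label. Since $\aA$ is connected, it carries a single label
$\{i, j\}$. In particular, $A$ meets $T_i$ and all its non-interior
vertices have type $i$ or $j$.

We now show that if $a \in A \cap T_i$ and $b \in T_i$ are adjacent, then
$b \in A$. If $a$ lies in a block $I$, then either $b \in I$ or
$b \in N(I) \cap T_i$. In the latter case $b$ is critical by
Lemma~\ref{lem:tight}, so $b \in A$ in both cases.

Otherwise $a$ has type $j$, so all its neighbors in $T_j$ lie in $A$. We
may therefore assume that $b \notin T_j$. Then $\{a, b\} \in \lk(u_j)$,
and there is a vertex $x \in T_j$ adjacent to both $a$ and $b$. We have
$x \in A$. If $x$ is interior, then the previous paragraph, applied to $x$
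and $b$, gives $b \in A$. If not, then $x$ has type $i$, so $\{x, b\}$ is
a chord and again $b \in A$.

Since $T_i$ is connected, we conclude that $T_i \subseteq A$. But the
vertex with carrier $\{i\}$ lies in $T_i$, is not interior and has no
type. This contradiction proves the theorem.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:small}]
For $n = 1$ the polynomial is zero, and for $n = 2, 3$ it equals
$f^\circ_0 \, x(1+x)^{n-2}$. For $n = 4, 5$ it equals
\[ x (1+x)^{n-4} \, \big( \xi_1(\Gamma) (1+x)^2 + \xi_2(\Gamma) \, x
   \big). \]
Here $\xi_1(\Gamma), \xi_2(\Gamma) \ge 0$ by (\ref{eq:xi2}) and
Theorem~\ref{thm:main}, so the last factor is zero or real-rooted. For
$n = 6$ only $\xi_3(\Gamma)$ remains. It equals $\gamma_3(\Delta(\Gamma))$
by (\ref{eq:sum}) and is nonnegative by Theorem~\ref{thm:choi}.
\end{pf}

\section{Remarks and open problems}
\label{sec:rem}

\noindent
1. Inequality (\ref{eq:main}) is sharp for every value of $f^\circ_0$. The
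trivial triangulation covers $f^\circ_0 = 0$. Let $V = \{1, \dots, n\}$
and $z_1 = 1$, and for $k = 2, \dots, n$ in turn subdivide the edge
$\{z_{k-1}, k\}$ with a new vertex $z_k$. The result is the cone, with
apex $z_n$, over the boundary of a cross-polytope. It has
$f^\circ_0 = f^\ast_0 = 1$ and $f^\circ_1 = 2n-2$, so equality holds.
Subdividing the interior edge at the vertex $n$ adds one interior vertex
and $2n-3$ interior edges, and this step can be repeated. Which flag
triangulations satisfy $\xi_2(\Gamma) = 0$? The corresponding question for
spheres is answered in \cite[Theorem~1.3]{Choi}.

\bigskip
\noindent
2. The hypothesis that some vertex lies outside $I \cup N(I)$ cannot be
dropped from Theorem~\ref{thm:contract}. If $I$ consists of five vertices
of the boundary of the octahedron, then the two sides of
(\ref{eq:contract}) are $11$ and $12$.

\bigskip
\noindent
3. The question of whether flag triangulations have real-rooted local
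$h$-polynomials came up in \cite[Section~6]{Ath14}. The answer is negative
in general; see the discussion in \cite[Section~1]{Ath24}. By
Corollary~\ref{cor:small}, a counterexample must triangulate a simplex
with at least six vertices.

\bigskip
\noindent
4. The smallest case of \cite[Conjecture~5.4]{Ath12} which remains open
for triangulations is that of $\xi_3(\Gamma)$ for $n = 7$. By
(\ref{eq:sum}), it amounts to the inequality
\[ \gamma_3(\Delta(\Gamma)) \ \ge \ \sum_{i \in V} \gamma_3(\lk(u_i)). \]
The argument of Section~\ref{sec:proof} treats the chords as the edges of
a graph. For the higher coefficients one would need a substitute which
handles interior faces of larger dimension with all their vertices on the
boundary.

\end{document}
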